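\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\fgr}{\textup{FG}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that the Identity Correspondence \\ Problem is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Identity Correspondence Problem (ICP) asks whether some nonempty
product of given pairs of free group elements is trivial in both
coordinates. Bell and Potapov showed that ICP is undecidable for $48$
pairs, and deduced that one cannot decide whether a finitely generated
semigroup of $4\times 4$ integer matrices contains the identity. We give a
short, elementary proof of their theorem. The reduction uses a single copy
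of an instance of Post's Correspondence Problem and a single auxiliary
letter, and it is verified by one counting argument. It turns $n$ pairs
into $n+2$ pairs instead of $8(n-1)$. The undecidable instances used by
Bell and Potapov therefore give $9$ pairs, and a recent result of Halava
and Salo gives $8$. The same bounds follow for the Identity and Group
Problems for matrices of dimension four. \\

{\bf Keywords:} Identity Problem, Post's Correspondence Problem, Free
Groups, Matrix Semigroups, Undecidability.
\end{abstract}

\section{Introduction}

Many undecidability results in algebra begin as statements about words.
The usual source is Post's Correspondence Problem (PCP) \cite{Po46}, from
which Paterson derived the undecidability of mortality for $3\times3$
integer matrices \cite{Pa70}. Words over a group alphabet play a similar
role for invertible matrices. Mikhailova proved that membership in finitely
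generated subgroups of a direct product of two free groups is undecidable
\cite{Mi58}, and this product embeds in $\mathrm{SL}(4,\mathbb Z)$.

The \emph{Identity Problem} asks whether a finitely generated matrix
semigroup contains the identity matrix. It is decidable for $2\times2$
integer matrices \cite{CK05}, and the general case was listed as open in
\cite{BCK04}; see \cite{Do23} for a survey. It resists the usual encodings
because the target carries no information. Nothing prevents a product from
running through an encoded PCP instance many times, and the errors made in
different runs may cancel.

Bell and Potapov \cite{BP10} overcame this difficulty by introducing the
Identity Correspondence Problem (ICP) and proving it undecidable for $48$
pairs of words. They encode a PCP instance four times, link the copies by
eight border letters and control the order of the factors by an index
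coding. They then analyse single, nested and concatenated cycles through
the four copies. Ko, Niskanen and Potapov \cite[Theorem~20]{KNP18} later
gave another reduction from PCP, which needs only eight matrices of
$\mathrm{SL}(4,\mathbb Z)$. It exploits anti-diagonal entries, and so goes
outside the block diagonal matrices that represent pairs of words. Its
conclusion concerns matrices and not ICP, for which we know of no proof
other than that of \cite{BP10}.

In this paper we prove the undecidability of ICP by a different reduction.
We make no attempt to force the factors of a product into a prescribed
order. Instead, we erase half of the levels on which the letters of the
product lie. Whatever the order of the factors was, what remains is a
sequence of attempts to solve the PCP instance. If the product is trivial,
then at most $2/5$ of the attempts can fail in each of the two coordinates,
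so some attempt succeeds in both. The argument uses only free reduction of
words, and the only undecidability result that it needs is the one for PCP.
In the second part of the paper we recover the applications to matrices.

Some ingredients have earlier sources. Passing cyclically through several
alphabets and counting the nonempty parts is the central idea of
\cite{BP10}. Here the alphabets appear only in the proof, and the count is
a short induction. Pairs of equal letters go back to \cite{Mi58}, and they
serve in \cite{KNP18}, as they do here, to compare both sides of a PCP
instance with one common word. Labelling a letter by the exponent sum of
another letter before it is the classical rewriting of Magnus, see
\cite{LS77}.

\section{Identity Correspondence Problem}

{\bf Notation:} We write $\fgr(\Gamma)$ for the free group on an alphabet
$\Gamma$ and $\eps$ for the empty word. Words over $\Gamma\cup\Gamma^{-1}$
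are called equal when they are equal in $\fgr(\Gamma)$. For two words of
$\Gamma^*$ this is ordinary equality. Pairs of words are multiplied
coordinatewise. Throughout, $\Sigma=\{a,b\}$.

\begin{prob}[ICP]
Given a set of $m$ pairs in $\fgr(\Sigma)\times\fgr(\Sigma)$, decide
whether some nonempty product of these pairs, with repetitions allowed,
equals $(\eps,\eps)$.
\end{prob}

We start from the same form of PCP as \cite{BP10}. An instance of
\emph{Restricted PCP} is a list $P$ of pairs
$(u_1,v_1),\ldots,(u_n,v_n)\in\Sigma^*\times\Sigma^*$, where $n\geq3$. For
a sequence $\lambda=(l_1,\ldots,l_k)$ of indices from $\{2,\ldots,n-1\}$,
put $u_\lambda=u_{l_1}\cdots u_{l_k}$ and
$v_\lambda=v_{l_1}\cdots v_{l_k}$. We call $\lambda$ a \emph{solution}
if\footnote{We allow $k=0$. The version with $k\geq1$ reduces to this one:
try each value of $l_1$ and absorb that pair into the first pair.}
$$u_1u_\lambda u_n=v_1v_\lambda v_n .$$

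\begin{theorem}[\cite{HHH07,MS05}]\label{thm:pcp}
It is undecidable whether an instance of Restricted PCP with $n=7$ has a
solution.
\end{theorem}

Fix an instance $P$. We may assume that $(u_i,v_i)\neq(\eps,\eps)$ for
$2\leq i\leq n-1$, since such pairs can be discarded. Let $t$ be a new
letter, and let $W$ consist of the following $n+2$ pairs over
$\fgr(\{a,b,t\})$:
$$
\begin{array}{ll}
A_i=(u_1u_iu_1^{-1},\; v_1v_iv_1^{-1}) & \text{for } 2\leq i\leq n-1,\\[3pt]
B_c=(t^{-1}c^{-1}t,\; t^{-1}c^{-1}t) & \text{for } c\in\Sigma,\\[3pt]
C=(u_1u_nt,\; v_1v_nt), \\[3pt]
D=(t^{-10},\; t^{-10}).
\end{array}
$$
The pairs $A_i$ and $C$ write down the two sides of a proposed solution,
and the pairs $B_c$ erase one and the same word from both.

\begin{lemma}\label{lem:forward}
If $P$ has a solution, then some nonempty product of pairs from $W$ equals
$(\eps,\eps)$.
\end{lemma}
\begin{proof}
Let $\lambda=(l_1,\ldots,l_k)$ be a solution, and write
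$z=u_1u_\lambda u_n=v_1v_\lambda v_n$ as $c_1\cdots c_h$ with
$c_1,\ldots,c_h\in\Sigma$. Then
$$T=A_{l_1}\cdots A_{l_k}C\cdot B_{c_h}\cdots B_{c_1}
=(zt,\,zt)\cdot(t^{-1}z^{-1}t,\,t^{-1}z^{-1}t)=(t,t),$$
and so $T^{10}D=(\eps,\eps)$.
\end{proof}

For the converse, take five disjoint copies $\Sigma_j=\{a_j,b_j\}$ of
$\Sigma$, where $j$ is always read modulo $5$. Let
$\delta_j:\fgr(\Sigma)\to\fgr(\Sigma_j)$ be the isomorphism that attaches
the subscript $j$ to each letter. We calculate in the free group on all ten
letters.

\begin{lemma}\label{lem:count}
Let $y_0,\ldots,y_{s-1}\in\fgr(\Sigma)$. If
$\delta_0(y_0)\delta_1(y_1)\cdots\delta_{s-1}(y_{s-1})=\eps$, then at most
$2s/5$ of the terms $y_j$ are nontrivial.
\end{lemma}
\begin{proof}
We use induction on $s$. If all terms are trivial there is nothing to
prove. Otherwise some two successive nontrivial terms use the same
alphabet, since a concatenation of nonempty reduced words in which
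neighbours use disjoint alphabets is reduced. If $y_i$ is the first of the
two, then $i+5\leq s-1$ and $y_{i+1}=\cdots=y_{i+4}=\eps$. Replace the six
terms $y_i,\ldots,y_{i+5}$ by the single term $y_iy_{i+5}$. The new
sequence has length $s-5$, satisfies the hypothesis, and has lost at most
two nontrivial terms. Hence the old one had at most $2(s-5)/5+2=2s/5$.
\end{proof}

The next definition brings every product over $W$ into the form required by
Lemma~\ref{lem:count}.

\begin{definition}
Let $w$ be a word over $\{a,b,t\}^{\pm1}$. The \emph{height} of a position
in $w$ is the exponent sum of $t$ in the prefix before it. The word
$\pi(w)$ is obtained by deleting all letters $t^{\pm1}$ and all letters at
odd height, and replacing each remaining letter $x$, at height $2j$, by
$\delta_j(x)$.
\end{definition}

Cancelling two adjacent inverse letters of $w$ changes the height of no
other letter. If the two letters are $t$ and $t^{-1}$, then $\pi$ deletes
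them. Otherwise they have the same height, so $\pi$ either deletes both or
sends them to adjacent inverse letters. Therefore
\begin{equation}\label{eq:pi}
w=\eps \quad\Longrightarrow\quad \pi(w)=\eps .
\end{equation}

\begin{lemma}\label{lem:converse}
If some nonempty product of pairs from $W$ equals $(\eps,\eps)$, then $P$
has a solution.
\end{lemma}
\begin{proof}
Let $X$ be such a product. In either coordinate, $C$ raises the height by
$1$, $D$ lowers it by $10$, and the other pairs preserve it. Thus $C$
occurs in $X$ exactly ten times as often as $D$.

Suppose that $C$ does not occur. Then neither does $D$. The letters of the
factors $A_i$ lie at height $0$, and the letter $c^{-1}$ of each $B_c$ lies
at height $-1$. By (\ref{eq:pi}), the factors $A_i$ alone multiply to
$(\eps,\eps)$. So their index sequence $\lambda$ has
$u_\lambda=v_\lambda=\eps$ and is empty. But a nonempty product of pairs
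$B_c$ is clearly nontrivial, a contradiction.

Hence $C$ occurs $2s$ times for some $s\geq1$. A cyclic shift of the
factors keeps the product trivial, so we may assume that
$$X=(Y_0\,C\,Z_0\,C)(Y_1\,C\,Z_1\,C)\cdots(Y_{s-1}\,C\,Z_{s-1}\,C),$$
where each $Y_j$ and $Z_j$ is an arbitrary, possibly empty, product of
pairs other than $C$. Let $\lambda_j$ list in order the indices of the
factors $A_i$ in $Y_j$. Let $z_j$ be the word formed by writing $c^{-1}$
for each factor $B_c$ of $Z_j$, in order. The letters $a^{\pm1},b^{\pm1}$
in the bracket with index $j$ have the following heights modulo $10$:
$$
\begin{array}{l|cccccc}
\text{source} & A_i \text{ in } Y_j & B_c \text{ in } Y_j & \text{first } C
 & A_i \text{ in } Z_j & B_c \text{ in } Z_j & \text{second } C\\ \hline
\text{height} & 2j & 2j-1 & 2j & 2j+1 & 2j & 2j+1
\end{array}
$$
Only the columns of height $2j$ survive under $\pi$. In the first
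coordinate they give
$\delta_j(u_1u_{\lambda_j}u_1^{-1}\cdot u_1u_n\cdot z_j)$, and similarly in
the second. So (\ref{eq:pi}) yields
$$\prod_{j=0}^{s-1}\delta_j(u_1u_{\lambda_j}u_nz_j)=\eps
\qquad\text{and}\qquad
\prod_{j=0}^{s-1}\delta_j(v_1v_{\lambda_j}v_nz_j)=\eps .$$
By Lemma~\ref{lem:count}, each product has at most $2s/5$ nontrivial terms.
Since $2s/5+2s/5<s$, for some $j$ both terms are trivial. Then
$u_1u_{\lambda_j}u_n=z_j^{-1}=v_1v_{\lambda_j}v_n$, so $\lambda_j$ is a
solution.
\end{proof}

An example shows why the exponent in $D$ should not be too small. The
instance $(a,\eps),(\eps,aa),(\eps,\eps)$ has no solution, by parity. Here
$A_2^kCB_a^h=(a^{1-h}t,\,a^{2k-h}t)$, so $W$ generates the four failed
attempts $(a^{\pm1}t,t)$ and $(t,a^{\pm1}t)$. If we had taken
$D=(t^{-2},t^{-2})$, their errors would cancel:
$$(at,t)\,(t,at)\,D\,(a^{-1}t,t)\,(t,a^{-1}t)\,D=(\eps,\eps).$$
Half of the attempts fail in each coordinate, and no attempt succeeds in
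both. The bound $2/5$ excludes exactly this behaviour.

\begin{theorem}\label{thm:main}
If Restricted PCP is undecidable for $n$ pairs, then the Identity
Correspondence Problem is undecidable for $m$ pairs, for every $m\geq n+2$.
In particular it is undecidable for $m=8(n-1)$, and for every $m\geq9$.
\end{theorem}
\begin{proof}
The set $W$ is computable from $P$ and has at most $n+2$ elements. By
Lemmas~\ref{lem:forward} and \ref{lem:converse}, it generates $(\eps,\eps)$
if and only if $P$ has a solution. Adding powers of $D$ brings its size to
exactly $m$ without changing the semigroup. To return to a binary alphabet,
apply in both coordinates the standard embedding of $\fgr(\{a,b,t\})$ in
$\fgr(\Sigma)$ given by $a\mapsto aba^{-1}$, $b\mapsto a^2ba^{-2}$,
$t\mapsto a^3ba^{-3}$ (see \cite{BM08}). Theorem~\ref{thm:pcp} allows
$n=7$.
\end{proof}

This proves the theorem of \cite{BP10}. One more pair can be saved by using
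a recent preprint of Halava and Salo \cite[Theorem~1]{HS26}, which shows
that ordinary PCP is undecidable for four pairs of binary words.

\begin{corollary}\label{cor:eight}
The Identity Correspondence Problem is undecidable for $8$ pairs.
\end{corollary}
\begin{proof}
An ordinary instance $p_1,\ldots,p_4$ has a solution ending in $p_i$ if and
only if the restricted instance $(\eps,\eps),p_1,\ldots,p_4,p_i$ has a
solution. As there are only four choices of $i$, Restricted PCP is
undecidable for $n=6$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Applications of ICP}

The consequences of ICP found in \cite{BP10} now hold with fewer
generators. The deductions are those of \cite{BP10}, and we include them
for completeness. We state them for $9$ generators, which depends only on
Theorem~\ref{thm:pcp}. Corollary~\ref{cor:eight} replaces $9$ by $8$
throughout, and so also recovers the bound of \cite{KNP18} with block
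diagonal matrices.

\begin{theorem}\label{thm:matrix}
It is undecidable whether the semigroup generated by $9$ given matrices of
$\mathrm{SL}(4,\mathbb Z)$ contains the identity matrix. It is also
undecidable whether it contains a diagonal matrix.
\end{theorem}
\begin{proof}
The homomorphism $\rho:\fgr(\Sigma)\to\mathrm{SL}(2,\mathbb Z)$ with
$$\rho(a)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}1&0\\2&1\end{pmatrix}$$
is injective \cite{LS77}. Hence $(x,y)\mapsto\rho(x)\oplus\rho(y)$ embeds
$\fgr(\Sigma)\times\fgr(\Sigma)$ in $\mathrm{SL}(4,\mathbb Z)$, and the
first claim follows from Theorem~\ref{thm:main}. The diagonal matrices of
$\mathrm{SL}(2,\mathbb Z)$ are $\pm I$, and a free group has no element of
order two. So the identity is the only diagonal matrix in the image of this
embedding, which gives the second claim.
\end{proof}

The \emph{Group Problem} asks whether the semigroup generated by a given
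finite set is a group.

\begin{theorem}
The Group Problem is undecidable for sets of at most $9$ elements of
$\fgr(\Sigma)\times\fgr(\Sigma)$, of $\mathrm{SL}(4,\mathbb Z)$, or of the
group of rational rotations of the $3$-sphere.
\end{theorem}
\begin{proof}
If a nonempty product is trivial, then so are its cyclic shifts, and the
factors that occur in it generate a group as a semigroup. Thus a set of
pairs generates $(\eps,\eps)$ if and only if one of its finitely many
nonempty subsets generates a group. This proves the first case, and the
embedding above gives the second.

The unit quaternions $(3+4i)/5$ and $(3+4j)/5$ freely generate a free group
$F$ \cite{BP08}. Sending $(p,q)$ to the rotation $x\mapsto pxq^{-1}$
defines a homomorphism on pairs of unit quaternions with kernel
$\{\pm(1,1)\}$. It is injective on $F\times F$ because $-1\notin F$, and
the third case follows.
\end{proof}

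\section{Conclusion}

We have reduced Restricted PCP with $n$ pairs to the Identity
Correspondence Problem with $n+2$ pairs. The reduction allows the factors
of a product to come in any order and allows errors to cancel. It is
correct because too few errors can cancel to spoil every attempt at a
solution. Any smaller undecidable case of Restricted PCP would immediately
lower all of our bounds. The argument needs two commuting free groups, and
it does not address the Identity Problem in $\mathrm{SL}(3,\mathbb Z)$.

\end{document}
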